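\documentclass[12pt]{article}

\usepackage{amsmath,amssymb,amsthm,a4wide}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{hyperref}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\X}{{\rm X}}
\newcommand{\Y}{{\rm Y}}
\newcommand{\End}{{\rm End}}
\newcommand{\gr}{{\rm gr}\,}
\newcommand{\gl}{\mathfrak{gl}}
\newcommand{\osp}{\mathfrak{osp}}
\newcommand{\spa}{\mathfrak{sp}}
\newcommand{\la}{\lambda}
\newcommand{\de}{\delta}
\newcommand{\ta}{\theta}
\newcommand{\ot}{\otimes}
\newcommand{\bi}{\bar{\imath}}
\newcommand{\bj}{\bar{\jmath}}
\newcommand{\bk}{\bar{k}}
\newcommand{\bp}{\bar{p}}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem*{mthm}{Main Theorem}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}

\begin{document}

\title{\Large\bf A short proof of the classification theorem\\
for the super Yangian of type $C$}
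\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of Molev's classification of the finite-dimensional
irreducible representations of the Yangian $\Y(\osp_{2|2n})$. One commutation
relation describes the action of the odd generators on the top component of a
highest weight module by a block Hankel matrix. Together with the classification
for the symplectic Yangian, this gives both directions of the finite-dimensionality
criterion and a bound for the dimension. Fundamental representations and tensor
products are not needed.
\end{abstract}

\section{Introduction}

Arnaudon {\it et al.\/}~\cite{aacfr} introduced the orthosymplectic {\em Yangians}
$\Y(\osp_{M|2n})$ by means of an $R$-matrix presentation. Their finite-dimensional
irreducible representations have since been classified, in the spirit of the theorems
of Drinfeld~\cite{d88} for simple Lie algebras and of R.~B.~Zhang~\cite{z96} for
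$\gl_{m|n}$. The cases $M=1$ and $M=2$ are due to Molev~\cite{m1,m2}. For
$M\geqslant 3$, necessary conditions were found in \cite{mr} and \cite{mD}, and
Huang and Lu~\cite{hl} recently proved their sufficiency in general. Our subject is
the case $M=2$, that is, type $C$.

Following \cite{m2}, we work with the {\em extended Yangian} $\X(\osp_{2|2n})$.
Its irreducible highest weight modules $L(\la(u))$ are labelled by tuples
$\la(u)=(\la_1(u),\dots,\la_{n+2}(u))$ of series in $1+u^{-1}\CC[[u^{-1}]]$; the
definitions are recalled in Section~\ref{sec:rep}. We give a new proof of the main
result of \cite{m2}.

\begin{mthm}
{\rm (i)} Any finite-dimensional irreducible $\X(\osp_{2|2n})$-module has the form
$L(\la(u))$.

{\rm (ii)} We have $\dim L(\la(u))<\infty$ exactly when
\begin{align}
\frac{\la_1(u)}{\la_2(u)}&=\frac{\overline Q(u)}{Q(u)},\label{odd}\\[0.3em]
\frac{\la_{i+1}(u)}{\la_i(u)}&=\frac{P_i(u+1)}{P_i(u)},\qquad i=2,\dots,n,\label{short}\\[0.3em]
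\frac{\la_{n+2}(u)}{\la_{n+1}(u)}&=\frac{P_{n+1}(u+2)}{P_{n+1}(u)}\label{long}
\end{align}
for some monic polynomials $\overline Q(u),Q(u),P_2(u),\dots,P_{n+1}(u)$.

{\rm (iii)} The tuples $(\overline Q(u),Q(u),P_2(u),\dots,P_{n+1}(u))$ of monic
polynomials, with $\overline Q(u)$ and $Q(u)$ coprime and of equal degree,
parameterize the isomorphism classes of finite-dimensional irreducible
$\Y(\osp_{2|2n})$-modules.
\end{mthm}

The bulk of the proof in \cite{m2} concerns sufficiency in (ii), which is reduced by
tensor products to two families of fundamental modules. The first family is treated
by calculating, case by case, how the lowering operators act on the highest vector.
The second is extracted from tensor powers of the vector representation.
For $M\geqslant 3$, Huang and Lu avoid tensor products. They pass to the associated
graded module and apply a finiteness theorem for local Weyl modules \cite{bcm},
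together with embedding theorems and odd reflections. For $M=2$ they refer to
\cite{m2}, and their criterion does not carry over to this case as it stands; see
Remark~\ref{rem:hl}.

Our argument uses none of these tools. The top eigenspace $L^+$ of the generator
$t_{11}^{(1)}$ in $L=L(\la(u))$ is an irreducible module over the symplectic Yangian,
and so it is finite-dimensional exactly when \eqref{short} and \eqref{long} hold.
With the normalization $\la_1(u)=1$, a single defining relation gives
\[
t_{1j}^{(s)}\,t_{k1}^{(r)}\,\eta=t_{kj}^{(r+s-1)}\,\eta,
\qquad \eta\in L^+,\quad 2\leqslant j,k\leqslant 2n+1.
\]
The right hand side depends only on $r+s$. Hence linear recurrences for the odd
operators $t_{k1}^{(r)}$ on $L^+$ correspond to denominators of the series
$t_{kj}(u)$ on $L^+$. If $L$ is finite-dimensional, the vectors $t_{21}^{(r)}\xi$,
with $\xi$ the highest vector, are linearly dependent, and this gives \eqref{odd}.
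Conversely, a common denominator leaves only finitely many odd lowering generators.
Each occurs at most once in an ordered monomial, so $L$ is finite-dimensional.

The last step imitates the induced modules of Kac~\cite{k}. R.~B.~Zhang outlined
such an induction for $\Y(\gl_{m|n})$ in \cite[Sec.~4]{z96}, but derived
finite-dimensionality from tensor products. For the quantum loop superalgebras of
type $A$, H.~Zhang~\cite{hz} obtained it from Weyl modules. The link between
recurrences and rationality is Kronecker's criterion, and its scalar form is familiar
from the Yangians of rank one; cf. \cite[Sec.~3.3]{mbook} and \cite{z95}. What we add
is the use of its operator form on the whole of $L^+$.

We quote two things, on both of which \cite{m2} also depends: the basic structure
theory of $\X(\osp_{2|2n})$, and the representation theory of the non-super
symplectic Yangian \cite{amr}. They are stated in Section~\ref{subsec:def}.
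The preliminaries in Section~\ref{subsec:top} and the Appendix are standard in nature
and are proved to keep the paper self-contained. The new argument is in
Section~\ref{subsec:fd}.

\section{Representations of the extended Yangian}\label{sec:rep}

\subsection{Definitions and background}\label{subsec:def}

Let $n\geqslant 1$. For $i=1,\dots,2n+2$ write $i'=2n+3-i$, and put
$I=\{2,3,\dots,2'\}$. Set $\bi=1$ for $i\in I$ and $\bi=0$ for $i=1,1'$. Set
$\ta_i=-1$ for $n+2\leqslant i\leqslant 2'$ and $\ta_i=1$ otherwise.
The superalgebra $\X=\X(\osp_{2|2n})$ is generated by the coefficients of the series
\[
t_{ij}(u)=\de_{ij}+\sum_{r\geqslant 1}t_{ij}^{(r)}u^{-r},\qquad 1\leqslant i,j\leqslant 1',
\]
of parity $\bi+\bj$. With $w=u-v+n$ and brackets denoting super-commutators, its
defining relations are
\begin{align}
[t_{ij}(u),t_{kl}(v)]&=\frac{(-1)^{\bi\bj+\bi\bk+\bj\bk}}{u-v}
\big(t_{kj}(u)\,t_{il}(v)-t_{kj}(v)\,t_{il}(u)\big)\nonumber\\
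&\quad-\frac{\de_{ki'}}{w}\sum_{p=1}^{1'}(-1)^{\bi+\bi\bj+\bj\bp}\,
\ta_i\ta_p\,t_{pj}(u)\,t_{p'l}(v)\label{rel}\\
&\quad+\frac{\de_{lj'}}{w}\sum_{p=1}^{1'}(-1)^{\bj+\bp+\bi\bk+\bj\bk+\bi\bp}\,
\ta_j\ta_p\,t_{kp'}(v)\,t_{ip}(u).\nonumber
\end{align}
Fractions are expanded in powers of $u^{-1}$. Two immediate consequences are
$[t_{ii}(u),t_{ii}(v)]=0$ and
\begin{equation}\label{wt}
[t_{ii}^{(1)},t_{kl}(v)]=(-1)^{\bi}\,(\de_{ik}-\de_{il}-\de_{i'k}+\de_{i'l})\,t_{kl}(v).
\end{equation}

The following structural facts go back to \cite{aacfr}; for proofs see
\cite[Sec.~3]{ft}. The series
\begin{equation}\label{c}
c(u)=\sum_{p=1}^{1'}\ta_p\,t_{1'p}(u+n)\,t_{1p'}(u)=1+c_1u^{-1}+c_2u^{-2}+\cdots
\end{equation}
has central coefficients. Each $f(u)\in 1+u^{-1}\CC[[u^{-1}]]$ gives an automorphism
$\mu_f:t_{ij}(u)\mapsto f(u)\,t_{ij}(u)$. The Yangian $\Y(\osp_{2|2n})$ is the
subalgebra fixed by all $\mu_f$, and it maps isomorphically onto the quotient
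$\X/(c(u)=1)$. Filter $\X$ by $\deg t_{ij}^{(r)}=r-1$.

\begin{thm}[Poincar\'e--Birkhoff--Witt]\label{thm:pbw}
The algebra $\gr\X$ is the enveloping algebra of the direct sum of
$\osp_{2|2n}[z]$ and the central span of the leading terms $\bar c_r$ of the $c_r$.
The leading term of $t_{ij}^{(r)}$ is
$(-1)^{\bi}F_{ij}z^{r-1}+\frac12\de_{ij}\bar c_r$, where the elements
$F_{ij}=E_{ij}-(-1)^{\bi\bj+\bi}\ta_i\ta_jE_{j'i'}$ span $\osp_{2|2n}$.
Hence, for any ordering of the generators
\begin{equation}\label{gen}
t_{k1}^{(r)}\ \ (k\in I);\qquad
c_r,\ \ t_{11}^{(r)},\ \ t_{ij}^{(r)}\ \ (i,j\in I,\ j\leqslant i');\qquad
t_{1j}^{(r)}\ \ (j\in I),
\end{equation}
the ordered monomials without repeated odd factors form a basis of $\X$ compatible
with the filtration. This remains true if terms of smaller degree are added to the
generators.
\end{thm}

Let $\X^\circ$ be the algebra generated by the coefficients of a matrix
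$S(u)=[s_{ij}(u)]_{i,j\in I}$ of series in $u^{-1}$, with constant term $1$,
subject to
\begin{equation}\label{RSS}
R(u-v)\,S_1(u)\,S_2(v)=S_2(v)\,S_1(u)\,R(u-v),\qquad
R(u)=1+\frac{\mathsf P}{u}-\frac{\mathsf Q}{u+n+1}.
\end{equation}
Here $\mathsf P=\sum e_{ij}\ot e_{ji}$ and
$\mathsf Q=\sum\ta_i\ta_j\,e_{ij}\ot e_{i'j'}$, summed over $i,j\in I$.
The substitution $u\mapsto -u$ turns $\X^\circ$ into the extended Yangian
$\X(\spa_{2n})$ of \cite{amr}.

An $\X$-module is a {\em highest weight module} if it is generated by a vector
$\xi\ne0$ such that $t_{ij}(u)\xi=0$ for $i<j$ and $t_{ii}(u)\xi=\la_i(u)\xi$ for
all $i$, with scalar series $\la_i(u)$. The same definition applies to $\X^\circ$.
We do not distinguish a module from its parity reversal.
In our notation, \cite[Thm.~5.1, Prop.~5.14, Thm.~5.16]{amr} read as follows.

\begin{thm}\label{thm:sp}
The series $\la_i(u)$, $i\in I$, of a highest weight $\X^\circ$-module satisfy
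\begin{equation}\label{cons}
\la_i(u)\,\la_{i'}(u+n-i+2)=\la_{i+1}(u)\,\la_{(i+1)'}(u+n-i+2)
\end{equation}
for $i=2,\dots,n$. Every finite-dimensional irreducible $\X^\circ$-module is a
highest weight module. An irreducible highest weight $\X^\circ$-module is
finite-dimensional if and only if \eqref{short} and \eqref{long} hold for some monic
polynomials $P_2(u),\dots,P_{n+1}(u)$.
\end{thm}

\subsection{Top components and highest weights}\label{subsec:top}

Let $V$ be an $\X$-module on which $t_{11}^{(1)}$ has an eigenvalue with largest real
part. We call the corresponding eigenspace $V^+$ the {\em top component} of $V$.
By \eqref{wt}, it is annihilated by $t_{1j}(u)$ for $j>1$ and by $t_{i1'}(u)$ for
$i<1'$. It is stable under $t_{11}(u)$, $t_{1'1'}(u)$ and $t_{ij}(u)$ with $i,j\in I$.
In particular, \eqref{c} gives
\begin{equation}\label{ctop}
c(u)=t_{1'1'}(u+n)\,t_{11}(u)\qquad\text{on }V^+.
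\end{equation}
The next reduction property is a version of \cite[Lemma~5.13]{amr} and
\cite[Prop.~2.1]{m2}.

\begin{prop}\label{prop:red}
The rule $s_{ij}(u)\mapsto t_{ij}(u)$ makes $V^+$ an $\X^\circ$-module, and this
action commutes with $t_{11}(u)$.
\end{prop}

\begin{proof}
Let $i,j,k,l\in I$. By \eqref{rel}, the commutator $[t_{11}(u),t_{kl}(v)]$ is a
combination of products ending in $t_{1l}(u)$ or $t_{1l}(v)$, so it vanishes on $V^+$.
Next, \eqref{rel} reads
\begin{equation}\label{relI}
[t_{ij}(u),t_{kl}(v)]=-\frac{t_{kj}(u)\,t_{il}(v)-t_{kj}(v)\,t_{il}(u)}{u-v}
-\frac{\de_{ki'}\ta_iA_{jl}+\de_{lj'}\ta_jB_{ki}}{w},
\end{equation}
where
\[
A_{jl}=\sum_{p=1}^{1'}(-1)^{\bp}\,\ta_p\,t_{pj}(u)\,t_{p'l}(v),\qquad
B_{ki}=\sum_{p=1}^{1'}\ta_p\,t_{kp'}(v)\,t_{ip}(u).
\]
Let $A^\circ_{jl}$ and $B^\circ_{ki}$ be the same sums over $p\in I$. Written in
entries, \eqref{RSS} is relation \eqref{relI} with $A,B,w$ replaced by
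$A^\circ,B^\circ,w+1$.

By \eqref{ctop}, the series $t_{11}(u)$ and $t_{1'1'}(v)$ commute on $V^+$. Denote
their product by $D$. Applying \eqref{rel} and dropping the terms that annihilate
$V^+$, we get the following equalities on $V^+$:
\begin{align*}
A_{jl}-A^\circ_{jl}&=[t_{1j}(u),t_{1'l}(v)]=-w^{-1}(A_{jl}+\de_{lj'}\ta_jD),\\
B_{ki}-B^\circ_{ki}&=[t_{i1}(u),t_{k1'}(v)]=-w^{-1}(B_{ki}-\de_{ki'}\ta_iD).
\end{align*}
That is,
\begin{equation}\label{AB}
(w+1)A_{jl}=wA^\circ_{jl}-\de_{lj'}\ta_jD,\qquad
(w+1)B_{ki}=wB^\circ_{ki}+\de_{ki'}\ta_iD.
\end{equation}
On substitution into \eqref{relI} the terms with $D$ cancel, and we obtain
\eqref{RSS}.
\end{proof}

Call an eigenvector $\zeta\ne 0$ of $t_{11}^{(1)}$ {\em singular} if
$t_{1j}(u)\zeta=0$ for all $j\in I$. Highest vectors are singular, and so are the
nonzero vectors of $V^+$. The three groups of generators in \eqref{gen} change the
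eigenvalue of $t_{11}^{(1)}$ by $-1$, $0$ and $1$, respectively. Ordering the groups
as listed there, we get from Theorem~\ref{thm:pbw}:
\begin{itemize}
\item[$(*)$] If $V$ is generated by a singular vector $\zeta$, then $V^+$ is defined
and is spanned by the images of $\zeta$ under monomials in the generators of the
middle group. In particular, $\zeta\in V^+$.
\end{itemize}

Suppose that $V$ is a highest weight module. Then $\xi\in V^+$, so \eqref{cons} holds
for $i=2,\dots,n$ by Proposition~\ref{prop:red} and Theorem~\ref{thm:sp}. It also
holds for $i=1$. Indeed, apply the first relation in \eqref{AB} with $(j,l)=(2,2')$
to $\xi$, note that $A^\circ_{22'}\xi=-\la_2(u)\la_{2'}(v)\xi$, and set $v=u+n+1$.
Thus all the series $\la_i(u)$ are determined by the {\em highest weight}
$\la(u)=(\la_1(u),\dots,\la_{n+2}(u))$.

Every tuple $\la(u)$ is the highest weight of a unique irreducible module
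$L(\la(u))$, and these modules are pairwise non-isomorphic. This is the usual
consequence of Theorem~\ref{thm:pbw}; the details are in the Appendix.

\begin{proof}[Proof of part {\rm (i)} of the Main Theorem]
Let $V$ be finite-dimensional and irreducible. By Proposition~\ref{prop:red}, a common
eigenspace of the coefficients of $t_{11}(u)$ and $c(u)$ in $V^+$ is an
$\X^\circ$-module. By Theorem~\ref{thm:sp}, any of its irreducible submodules contains
a highest vector $\xi$ for $\X^\circ$. By \eqref{ctop}, $\xi$ is also an eigenvector
of $t_{1'1'}(u)$. Hence it is a highest vector of $V$.
\end{proof}

\begin{prop}\label{prop:top}
Let $L=L(\la(u))$. Then $t_{11}(u)$ acts on $L^+$ as the scalar series $\la_1(u)$,
all singular vectors of $L$ lie in $L^+$, and $L^+$ is an irreducible
$\X^\circ$-module with highest vector $\xi$.
\end{prop}

\begin{proof}
On $L^+$, the series $t_{11}(u)$ and $c(u)$ commute with the middle group in
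\eqref{gen}. By $(*)$ with $\zeta=\xi$, they act there as scalars. Now any singular
vector $\zeta$ generates $L$, so $(*)$ gives $\zeta\in L^+$ and
$\X^\circ\zeta=L^+$. This applies to every nonzero $\zeta\in L^+$.
\end{proof}

\subsection{Finite-dimensionality conditions}\label{subsec:fd}

We need one more property of the symplectic Yangian. It is an instance of the
rationality of normalized $R$-matrices \cite{d85}, and it can also be read off from
the constructions in \cite{amr}. We include a proof by linear algebra, along the
lines of Jimbo's uniqueness argument for $R$-matrices \cite{j}.

\begin{lem}\label{lem:rat}
On a finite-dimensional irreducible $\X^\circ$-module $U$ with highest weight
$(\la_i(u))_{i\in I}$, the operators $\la_2(u)^{-1}s_{kj}(u)$ are rational functions
of $u$.
\end{lem}

\begin{proof}
Consider the equation
\[
R(u-v)\,Z_1(u)\,S_2(v)=S_2(v)\,Z_1(u)\,R(u-v)
\]
for $Z(u)\in\End(\CC^{2n}\ot U)\ot\CC((u^{-1}))$. After clearing denominators and
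comparing powers of $v$, it becomes a linear system with coefficients in $\CC[u]$.
So its space of solutions over $\CC((u^{-1}))$ has a basis of rational solutions.

The leading coefficient of any nonzero solution is a scalar operator. To see this,
we may assume that $Z(u)=Z^{(0)}+Z^{(1)}u^{-1}+\cdots$ with $Z^{(0)}\ne0$. We have
$R(u-v)=1+(\mathsf P-\mathsf Q)u^{-1}+\cdots$. The coefficient of $u^0$ in the equation
shows that $Z^{(0)}$ commutes with $\X^\circ$, so $Z^{(0)}=a\ot 1$ by Schur's lemma.
The coefficient of $u^{-1}v^0$ then shows that $a_1$ commutes with
\[
\mathsf P-\mathsf Q=\sum_{i,j\in I}(e_{ij}-\ta_i\ta_j\,e_{j'i'})\ot e_{ji}.
\]
Thus $a$ commutes with $\spa_{2n}$ and is a scalar.

Consequently, a solution with a zero diagonal entry is zero, and the space of
solutions is at most one-dimensional. The solution $S(u)$ is therefore a scalar series
times a rational one. Since $\la_2(u)$ is a matrix coefficient of $S(u)$, the claim
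follows.
\end{proof}

\begin{proof}[Proof of part {\rm (ii)} of the Main Theorem]
Let $L=L(\la(u))$. Twisting by $\mu_f$ multiplies all $\la_i(u)$ by $f(u)$, so we may
assume that $\la_1(u)=1$. Then $t_{11}(u)=1$ on $L^+$ by Proposition~\ref{prop:top},
and \eqref{odd} just says that $\la_2(u)$ is rational.

For $j,k\in I$ and $\eta\in L^+$, relation \eqref{rel} gives
\[
t_{1j}(u)\,t_{k1}(v)\,\eta=[t_{1j}(u),t_{k1}(v)]\,\eta
=-\frac{t_{kj}(u)-t_{kj}(v)}{u-v}\,\eta,
\]
because both Kronecker deltas vanish. In terms of coefficients,
\[
t_{1j}^{(s)}\,t_{k1}^{(r)}\,\eta=t_{kj}^{(r+s-1)}\,\eta,\qquad r,s\geqslant1.
\]
Given a monic polynomial $q(u)=q_0+q_1u+\dots+q_Nu^N$, set
\[
y_k^{(r)}=q_0\,t_{k1}^{(r)}+q_1\,t_{k1}^{(r+1)}+\dots+q_N\,t_{k1}^{(r+N)},
\qquad k\in I,\quad r\geqslant 1.
\]
Then
\begin{equation}\label{key}
t_{1j}^{(s)}\,y_k^{(r)}\,\eta=\text{the coefficient of $u^{-(r+s-1)}$ in }\
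q(u)\,t_{kj}(u)\,\eta.
\end{equation}

Suppose that $\dim L<\infty$. Proposition~\ref{prop:top} and Theorem~\ref{thm:sp}
give \eqref{short} and \eqref{long}. The vectors $t_{21}^{(r)}\xi$ with $r\geqslant 1$
are linearly dependent, so $y_2^{(1)}\xi=0$ for some $q(u)$. By \eqref{key} with
$j=k=2$ and $\eta=\xi$, the series $q(u)\la_2(u)$ is a polynomial. This proves
\eqref{odd}.

Conversely, assume \eqref{odd}--\eqref{long}. Then $\dim L^+<\infty$ by
Proposition~\ref{prop:top} and Theorem~\ref{thm:sp}. As $\la_2(u)$ is rational,
Lemma~\ref{lem:rat} provides a monic $q(u)$ such that all $q(u)\,t_{kj}(u)$ with
$j,k\in I$ act on $L^+$ as polynomials in $u$. By \eqref{key}, a nonzero vector
$y_k^{(r)}\eta$ with $\eta\in L^+$ would be singular, while its eigenvalue for
$t_{11}^{(1)}$ is one below the top. Proposition~\ref{prop:top} excludes this, so
\[
y_k^{(r)}L^+=0\qquad\text{for all $k\in I$ and $r\geqslant1$}.
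\]
The element $y_k^{(r)}$ differs from $t_{k1}^{(r+N)}$ by terms of smaller degree, so
it may replace $t_{k1}^{(r+N)}$ in Theorem~\ref{thm:pbw}. Put the $2nN$ odd generators
$t_{k1}^{(r)}$ with $r\leqslant N$ first, the $y_k^{(r)}$ next, and all other
generators last. The last ones preserve $L^+$, and the $y_k^{(r)}$ annihilate it.
Hence $L=\X\xi$ is spanned by the images of $L^+$ under ordered products of distinct
generators from the first $2nN$. Therefore
\begin{equation}\label{bound}
\dim L\leqslant 4^{nN}\dim L^+<\infty,
\end{equation}
as required.
\end{proof}

\begin{proof}[Proof of part {\rm (iii)} of the Main Theorem]
By part (i), the modules in question are the finite-dimensional $L(\la(u))$ on which
$c(u)=1$. Twisting by $\mu_f$ multiplies $c(u)$ by $f(u)f(u+n)$, and each element of
$1+u^{-1}\CC[[u^{-1}]]$ has this form for exactly one $f(u)$. So the highest weights
with $c(u)=1$ correspond bijectively to the tuples of ratios
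$\la_i(u)/\la_{i+1}(u)$ with $i=1,\dots,n+1$. These ratios are arbitrary series with
constant term $1$.

Now apply part (ii). A rational function with value $1$ at infinity is uniquely a
quotient of coprime monic polynomials of equal degree. Conditions \eqref{short} and
\eqref{long} determine the monic polynomials $P_i(u)$, because a periodic rational
function is constant.
\end{proof}

\begin{remark}\label{rem:hl}
Take $\la_2(u)=\dots=\la_{n+2}(u)=1$, so that $L^+$ is the trivial $\X^\circ$-module.
If $\la_1(u)=1+\alpha u^{-1}$, then $q(u)=u+\alpha$ serves as a denominator after
normalization, and \eqref{bound} gives $\dim L\leqslant4^n$. This is the bound
obtained by direct calculation in the proof of \cite[Prop.~2.4]{m2}.
If $\la_1(u)$ is not rational, then $L$ is infinite-dimensional, although all even
root vectors annihilate $\xi$. Thus nilpotency of the even simple root vectors on
$\xi$, which implies finite-dimensionality for $M\geqslant3$ by \cite[Prop.~4.3]{hl},
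does not suffice for $M=2$.
\end{remark}

\appendix

\section{Verma modules}

Here we verify the existence and uniqueness of $L(\la(u))$, which are implicit in the
statement of the Main Theorem. Grade $\X$ by {\em height}, giving $t_{ij}^{(r)}$
height $j-i$. By \eqref{wt}, this is the grading by eigenvalues of ${\rm ad}\,h$, where
\[
h=\sum_{i=1}^{n+1}(-1)^{\bi}\,\big(n+\tfrac32-i\big)\,t_{ii}^{(1)}.
\]
Call a generator \eqref{gen} lowering, diagonal or raising if its height is negative,
zero or positive, and order the generators in this way. Let $J$ be the span of the
ordered monomials that end in a raising generator. It contains all elements of
positive height.

We claim that $J$ is a left ideal. It suffices to show that $xe\in J$ for an ordered
monomial $x$ and a raising generator $e$, and we use induction on $\deg x+\deg e$.
Write $x=x_0x_+$, where $x_+$ collects the raising factors. The raising generators
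span a Lie subalgebra in $\gr\X$. Hence $x_+e=b+b'$, where $b$ is a combination of
nonempty ordered monomials in raising generators, while $b'$ has positive height and
smaller degree. Clearly $x_0b\in J$. The ordered monomials occurring in $b'$ end in
raising generators, so $x_0b'\in J$ by induction.

The diagonal generators are the $c_r$ and the $t_{ii}^{(r)}$ with $i\leqslant n+1$.
Right multiplication by them preserves $J$, by height, and their commutators lie in
$J$ by \eqref{rel}. So $\X/J$ is a free right module over the algebra of polynomials
in the diagonal generators, with a basis of ordered monomials in the lowering ones.
Specializing the diagonal generators to scalars, we get a graded $\X$-module whose
component of greatest height is one-dimensional and generates it. This is a highest
weight module in which $\la_1(u),\dots,\la_{n+1}(u)$ and $c(u)$ take any prescribed
values. By \eqref{ctop} and \eqref{cons}, once $\la_1(u),\dots,\la_{n+1}(u)$ are fixed,
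prescribing $c(u)$ is equivalent to prescribing $\la_{n+2}(u)=\la_{(n+1)'}(u)$.

Thus the {\em Verma module} $M(\la(u))$, the universal module with highest weight
$\la(u)$, is nonzero for every $\la(u)$. By Theorem~\ref{thm:pbw}, the element $h$ is
diagonalizable on any highest weight module, and its top eigenspace is spanned by the
highest vector. It follows that $M(\la(u))$ has a unique irreducible quotient
$L(\la(u))$, and that this quotient determines $\la(u)$.

\end{document}
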